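\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pslnr}{\mathrm{PSL}_n(\R)}
\newcommand{\pslnc}{\mathrm{PSL}_n(\C)}
\newcommand{\slnr}{\mathrm{SL}_n(\R)}
\newcommand{\slnc}{\mathrm{SL}_n(\C)}
\numberwithin{equation}{section}

\begin{document}
\title[Domination via determinants of flags]{Dominating surface-group representations via determinants of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a punctured hyperbolic surface. Barman and Gupta proved that a generic representation $\pi_1(S)\to\pslnc$ is dominated, in the Hilbert and translation length spectra, by a positive representation with the same peripheral lengths. We give a short proof from first principles. The positive representation is built by replacing the determinants of a framing by their moduli, and the domination follows from one Pl\"ucker relation and the triangle inequality. No monodromy formula or planar network is needed.
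\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of finite type, with at least one puncture and with $\chi(S)<0$, and let $n\ge 2$. Fock and Goncharov \cite{FG} attached non-zero complex coordinates to a generic representation $\rho:\pi_1(S)\to\pslnc$, once a framing and an ideal triangulation have been chosen. The \emph{positive} representations, whose coordinates are positive reals, play the role in higher rank that Fuchsian representations play for $n=2$. This note is about comparing the lengths of curves under $\rho$ with their lengths under a positive representation.

For $\gamma\in\pi_1(S)$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of a lift of $\rho(\gamma)$ to $\slnc$, numbered so that $|\lambda_1|\ge\dots\ge|\lambda_n|$. The \emph{Hilbert length} of $\gamma$, and its \emph{translation length} in the symmetric space $\pslnc/\mathrm{PSU}(n)$, are
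\[
\ell^H_\rho(\gamma)=\log\Big|\frac{\lambda_1}{\lambda_n}\Big|,
\qquad
\ell^X_\rho(\gamma)=\Big(\sum_{i=1}^n(\log|\lambda_i|)^2\Big)^{1/2}.
\]

\begin{defn}[Domination]
Let $\ell$ be one of these lengths. We say that $\rho_0$ \emph{dominates} $\rho$ in the corresponding length spectrum if $\ell_\rho\le\ell_{\rho_0}$ on all of $\pi_1(S)$.
\end{defn}

For closed surfaces, domination by Fuchsian representations was established by Gu\'eritaud--Kassel--Wolff \cite{GKW} for $\mathrm{PSL}_2(\R)$, and by Deroin--Tholozan \cite{DT} for a class of targets that includes $\mathrm{PSL}_2(\C)$. Gupta--Su \cite{GS} treated punctured surfaces for $\mathrm{PSL}_2(\C)$ and conjectured an extension to higher rank. Barman--Gupta obtained that extension, and we shall give a new proof of it:

\begin{thm}[Barman--Gupta \cite{BG}]\label{main}
Every generic representation $\rho:\pi_1(S)\to\pslnc$ is dominated, in both the Hilbert and the translation length spectrum, by a positive representation $\rho_0:\pi_1(S)\to\pslnr$ that gives each peripheral curve the same lengths as $\rho$ does. The Fock--Goncharov coordinates of $\rho_0$ can be taken to be the moduli of those of $\rho$.
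\end{thm}

\noindent\textbf{Remarks.}
(i) Our genericity condition (Definition \ref{def:generic}) holds for every representation that is generic in the sense of \cite{BG}. Lemma \ref{lem:generic} shows that it holds on an open dense set.

(ii) As in \cite{BG}, what is proved is the finer statement that each of the numbers
\[
\omega_m(\rho(\gamma))=\log|\lambda_1\cdots\lambda_m|,\qquad 1\le m<n,
\]
is at most the corresponding number for $\rho_0$.

\medskip

The proof in \cite{BG} starts from the Fock--Goncharov parametrization and from the formula for $\rho(\gamma)$ as a product of triangle and edge matrices. It realizes the factors by weighted planar networks. Its longest step deals with the inverse of a triangle matrix, whose negative entries are removed by an inductive computation. Lindstr\"om's lemma, Perron--Frobenius theory and majorization then give the inequalities. The later papers \cite{BG2,Gup} build on the same networks. One could instead appeal to the total positivity of the monodromy established in \cite[\S9]{FG}, but that rests on the same kind of computation.

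The proof below uses none of these results. It has two ingredients.
\begin{itemize}
\item We take the moduli of the \emph{determinants} formed from the flags at the vertices of each triangle. Flags are recovered from determinants by solving linear equations, so this constructs $\rho_0$ directly, together with its peripheral eigenvalues. It also gives each edge a basis that depends only on its endpoints, so there are no edge matrices.
\item To study $\gamma$, we cut the circle at infinity at its repelling fixed point. The edges crossed by its axis become \emph{nested intervals}, and the new vertex of each triangle lies between the two old ones. Left and right turns are then governed by the same Pl\"ucker relation, which has no minus sign, and no matrix has to be inverted.
\end{itemize}

Several ideas are borrowed. The choice of $\rho_0$, and the plan of comparing minors and then spectral radii of exterior powers, are from \cite{BG}. The determinants are the $\mathcal A$-coordinates of \cite{FG}, also called Ptolemy coordinates \cite{GTZ}, which generalize Penner's $\lambda$-lengths \cite{Pen}. Lemmas \ref{lem:flags} and \ref{lem:plucker} are known facts about them, and we include the proofs. The triangular array in \S\ref{sec:cross} is a form of the configuration of lines behind the snakes of \cite[\S9]{FG}; see also \cite{GMN,Gon}. We traverse it as in de Casteljau's algorithm for subdividing a B\'ezier curve, whose relation to total positivity is classical (see \cite{GM}).

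\medskip

A framed representation is determined up to conjugation by its coordinates \cite[\S9]{FG}. Thus $\rho_0$ is the same for all members of a \emph{bending fiber}, the set of representations whose coordinates have given moduli, and we also recover the corollary stated in \cite{BG}:

\begin{cor}
Every member of a bending fiber is dominated, in both length spectra, by the positive representation in that fiber.
\end{cor}

\section{Preliminaries}

\subsection{Decorated flags and their determinants}

Let $K$ be $\R$ or $\C$, and identify $\Lambda^nK^n$ with $K$. A \emph{decorated flag} is a sequence $a=(a_0,\dots,a_n)$ with $a_0=1$ and $a_i=v_1\wedge\dots\wedge v_i$ for some basis $v_1,\dots,v_n$ of $K^n$. It lies over the flag of subspaces $A_i=\langle v_1,\dots,v_i\rangle$. The other decorated flags over this flag are obtained by multiplying $a_1,\dots,a_n$ by arbitrary non-zero scalars.

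For decorated flags $a,b,c$ and integers $i,j,k\ge0$ we write
\[
[i,j,k]=a_i\wedge b_j\wedge c_k .
\]
When $i+j+k=n$ this is a number, called a \emph{determinant} of the triple. The triple is in \emph{general position} if none of its determinants vanishes, and likewise for pairs and quadruples. This depends only on the underlying flags. To a pair $(a,c)$ we attach the following list of $n$ vectors in $\Lambda^{n-1}K^n$:
\[
E(a,c)=(a_{n-1},\ a_{n-2}\wedge c_1,\ \dots,\ a_1\wedge c_{n-2},\ c_{n-1}).
\]

\begin{lem}\label{lem:flags}\leavevmode
\begin{enumerate}
\item Given $\Delta_0,\dots,\Delta_n\in K^*$, there is a pair $(a,c)$ with $a_i\wedge c_{n-i}=\Delta_i$ for all $i$. It is unique up to $\mathrm{SL}_n(K)$, and $E(a,c)$ is a basis of $\Lambda^{n-1}K^n$.
\item Given such a pair, and numbers $\Delta_{ijk}\in K^*$ for $i+j+k=n$, $j\ge1$, there is exactly one decorated flag $b$ with $[i,j,k]=\Delta_{ijk}$.
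\item A matrix that preserves three flags in general position is scalar.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a pair in general position, choose $e_i$ on the line $A_i\cap C_{n-i+1}$ so that
\[
a_i=e_1\wedge\dots\wedge e_i,\qquad c_k=\kappa_k\,e_{n-k+1}\wedge\dots\wedge e_n
\]
with $\kappa_k\in K^*$ and $\kappa_0=1$. The equations say that the basis $(e_i)$ has determinant $\Delta_n$ and that $\kappa_k=\Delta_{n-k}/\Delta_n$. This gives existence and uniqueness. The $i$-th entry of $E(a,c)$ is a non-zero multiple of the product of all basis vectors other than $e_i$, so $E(a,c)$ is a basis.

(2) Suppose that $b_0,\dots,b_j$ have been found, with $j<n$. We look for $b_{j+1}=b_j\wedge v$ with $v\in Q=K^n/B_j$. Since $[i,j,k]\ne0$ for $i+k=n-j$, the pair $(a,c)$ projects to a pair in general position in $Q$. By (1) applied in $Q$, the linear forms
\[
v\longmapsto a_i\wedge b_j\wedge v\wedge c_k,\qquad i+k=n-j-1,
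\]
are a basis of $Q^*$. So exactly one $v$ gives them the prescribed values, and $v\neq0$.

(3) The matrix is diagonal in the basis $(e_i)$. Its eigenvector $b_1$ has no zero coordinate, because $[i,1,n-1-i]\ne0$ for all $i$.
\end{proof}

\begin{lem}[Pl\"ucker relation]\label{lem:plucker}
If $(a,b,c)$ is in general position and $i+j+k=n-2$, then in $\Lambda^{n-1}K^n$ we have
\begin{equation}\label{eq:plucker}
[i,j+1,k]=\frac{[i,j+1,k+1]}{[i+1,j,k+1]}\,[i+1,j,k]+\frac{[i+1,j+1,k]}{[i+1,j,k+1]}\,[i,j,k+1].
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=[i,j,k]$ and write $a_{i+1}=a_i\wedge u$, $b_{j+1}=b_j\wedge v$, $c_{k+1}=c_k\wedge w$. After clearing the denominator, each of $u,v,w$ occurs once in each term. Moving them to the right of $\theta$, keeping their order, therefore multiplies all three terms by the same sign. The identity becomes
\[
(\theta\wedge u\wedge w)\;\theta\wedge v=(\theta\wedge v\wedge w)\;\theta\wedge u+(\theta\wedge u\wedge v)\;\theta\wedge w,
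\]
which is Cramer's rule in the plane $K^n/(A_i+B_j+C_k)$.
\end{proof}

\subsection{Framed representations and their coordinates}

Give $S$ a complete hyperbolic metric of finite area, so that $\pi_1(S)$ acts on $\HH^2$. Let $F_\infty\subset\partial\HH^2$ be the set of parabolic fixed points. A peripheral element fixes a point of $F_\infty$. Every other non-trivial element is hyperbolic, and its two fixed points lie outside $F_\infty$. An ideal triangulation $\tau$ of $S$ lifts to a locally finite geodesic triangulation $\tilde\tau$ of $\HH^2$, whose vertex set is $F_\infty$ and whose dual graph is a tree.

A \emph{framing} of $\rho$ is a $\rho$-equivariant map $\beta$ from $F_\infty$ to the variety of complete flags in $\C^n$.

\begin{defn}\label{def:generic}
The representation $\rho$ is \emph{generic} if, for some $\tau$, it has a framing that sends the vertices of each triangle of $\tilde\tau$ to a triple in general position.
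\end{defn}

A \emph{decoration} of such a framing is a choice, for each $x\in F_\infty$, of a decorated flag $(x_0,\dots,x_n)$ over $\beta(x)$. We denote this decorated flag by $x$ as well. It is not required to depend equivariantly on the point.

The \emph{Fock--Goncharov coordinates} of $(\rho,\beta)$ are the following numbers, which do not depend on the decoration. A triangle with vertices $a,b,c$ in counterclockwise order has the triple ratios
\begin{equation}\label{eq:triple}
\frac{[i-1,j+1,k]\,[i,j-1,k+1]\,[i+1,j,k-1]}{[i+1,j-1,k]\,[i,j+1,k-1]\,[i-1,j,k+1]},
\end{equation}
where $i,j,k\ge1$ and $i+j+k=n$. The common edge of triangles $abc$ and $acd$, with $a,b,c,d$ in counterclockwise order, has the double ratios
\begin{equation}\label{eq:double}
\frac{a_i\wedge b_1\wedge c_{n-i-1}}{a_{i-1}\wedge b_1\wedge c_{n-i}}\cdot
\frac{a_{i-1}\wedge c_{n-i}\wedge d_1}{a_i\wedge c_{n-i-1}\wedge d_1},\qquad 1\le i<n.
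\end{equation}
(The customary minus sign appears if $b_1$ is written as the last factor.) A representation into $\pslnr$ is \emph{positive} if, for some framing and triangulation, all these coordinates are defined and positive.

\subsection{The genericity condition}

The next lemma justifies the word ``generic''. It is not used afterwards.

\begin{lem}\label{lem:generic}
The generic representations contain a dense Zariski-open subset of $\mathrm{Hom}(\pi_1(S),\pslnc)$.
\end{lem}

\begin{proof}
Fix $\tau$. A framing amounts to one invariant flag for the monodromy around each puncture, so every representation has a framing. There are finitely many orbits of triangles, so the pairs $(\rho,\beta)$ for which general position fails at some triangle form a Zariski-closed set. Since flag varieties are projective, its image $Z$ in $\mathrm{Hom}(\pi_1(S),\pslnc)$ is Zariski-closed. Every $\rho\notin Z$ is generic. As $\pi_1(S)$ is free, the space of representations is irreducible, and it suffices to find one such $\rho$.

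Let $\pi_1(S)\subset\mathrm{PSL}_2(\R)$ act projectively on the dual of the space of binary forms of degree $n-1$. A parabolic element acts by a single Jordan block, so there is only one framing: the $i$-dimensional subspace of $\beta(x)$ is the annihilator of the forms vanishing to order at least $i$ at $x\in\R\mathrm{P}^1$. Any three of these flags are in general position, since a non-zero form cannot have $n$ zeros counted with multiplicity.
\end{proof}

\section{Domination in the Hilbert length spectrum}

From now on $\rho$ is generic, and $\tau$ and $\beta$ are as in Definition \ref{def:generic}.

\subsection{The positive representation}

A point $o\in\partial\HH^2$, which we call the \emph{cut}, defines a linear order on the circle: start at $o$ and go counterclockwise. An element of $\pi_1(S)$ that fixes $o$ preserves this order.

\begin{defn}[Straightening]
Given a cut and a decoration of $\beta$, a \emph{straightening} assigns to each $x\in F_\infty$ a decorated flag $x'$ in $\R^n$, in such a way that
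\begin{equation}\label{eq:straight}
a'_i\wedge b'_j\wedge c'_k=|a_i\wedge b_j\wedge c_k|
\end{equation}
for every triangle $a<b<c$ of $\tilde\tau$ and all $i+j+k=n$.
\end{defn}

\begin{lem}\label{lem:straight}
A straightening exists and is unique up to $\slnr$. Up to $\slnr$, its underlying flags do not depend on the decoration or on the cut.
\end{lem}

\begin{proof}
The equations \eqref{eq:straight} in which one index is zero involve only an edge, and are the same for the two triangles that contain it. Solve them on one edge by Lemma \ref{lem:flags}(1), and then attach triangles one at a time along the dual tree. Each triangle brings one new vertex, and Lemma \ref{lem:flags}(2) gives exactly one decorated flag there. (If the new vertex is not the middle one, reorder the factors; this changes only the signs of the prescribed numbers.) This proves the first assertion.

If the decoration is changed by multiplying $x_i$ by $\mu$, multiply $x'_i$ by $|\mu|$. A change of cut moves an initial segment $P$ of the order to the end. In that case multiply $x'_i$ by $(-1)^{i(n-1)}$ for all $x\in P$. If the factors of a determinant that come from $P$ have total degree $h$, then moving them to the end produces the sign $(-1)^{h(n-h)}=(-1)^{h(n-1)}$, which the new signs cancel. In both cases we obtain a straightening for the new data with the same underlying flags.
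\end{proof}

Fix the underlying flags $\beta_0(x)$ of one straightening. By the lemma, for every cut and decoration there is a straightening over $\beta_0$, and we shall only use these.

\begin{prop}\label{prop:rho0}
The map $\beta_0$ is a framing of a positive representation $\rho_0:\pi_1(S)\to\pslnr$. The coordinates of $(\rho_0,\beta_0)$ are the moduli of those of $(\rho,\beta)$. If $\gamma$ is peripheral, the eigenvalues of $\rho_0(\gamma)$ and $\rho(\gamma)$ have the same moduli.
\end{prop}

\begin{proof}
Let $\gamma\in\pi_1(S)$. Cut the circle at a fixed point of $\gamma$, and take any decoration and any lift $g\in\slnc$ of $\rho(\gamma)$. Since $\beta$ is equivariant, $gx_i=\mu_i(x)(\gamma x)_i$ for some scalars $\mu_i(x)\ne0$. Put $x''_i=|\mu_i(x)|(\gamma x)'_i$. If $a<b<c$ is a triangle, so is $\gamma a<\gamma b<\gamma c$, and hence
\[
a''_i\wedge b''_j\wedge c''_k=|ga_i\wedge gb_j\wedge gc_k|=|a_i\wedge b_j\wedge c_k|.
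\]
Thus $x''$ is another straightening. By uniqueness there is $g'\in\slnr$ such that, for all $x$ and $i$,
\begin{equation}\label{eq:equiv}
g\,x_i=\mu_i(x)\,(\gamma x)_i\qquad\text{and}\qquad g'x'_i=|\mu_i(x)|\,(\gamma x)'_i .
\end{equation}
In particular $g'\beta_0(x)=\beta_0(\gamma x)$ for all $x$. By Lemma \ref{lem:flags}(3), only one element of $\pslnr$ has this property. Call it $\rho_0(\gamma)$. Its uniqueness makes $\rho_0$ a homomorphism, and $\beta_0$ is a framing of it.

To compute \eqref{eq:triple} and \eqref{eq:double} for $\beta_0$, cut the circle at $a$. Every factor is then of the form \eqref{eq:straight}, so each coordinate is replaced by its modulus. Hence $\rho_0$ is positive.

Finally, if $\gamma$ fixes $x\in F_\infty$, then \eqref{eq:equiv} shows that $g$ has eigenvalues $\mu_i(x)/\mu_{i-1}(x)$, and that $g'$ has eigenvalues $|\mu_i(x)/\mu_{i-1}(x)|$, for $1\le i\le n$.
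\end{proof}

\begin{rmk}
In \cite{BG}, double ratios are defined for quadruples in general position. The framing $\beta_0$ meets this requirement too. Let $abc$ and $acd$ be triangles with $a<b<c<d$. The determinant $a'_i\wedge b'_j\wedge c'_k\wedge d'_l$ is positive if $j=0$ or $l=0$. The proof of Lemma \ref{lem:plucker} is unchanged if a factor $d'_l$ is appended to every product, where now $i+j+k+l=n-2$. Wedging the resulting identity with the next basis vector of $d'$ shows, by induction on $j+l$, that all these determinants are positive.
\end{rmk}

\subsection{Crossing a triangle}\label{sec:cross}

A \emph{move} on a list of vectors $(u_1,\dots,u_n)$ replaces one entry $u_p$ by $su_p+tu_q$, where $q=p\pm1$ and $s,t\in\C$. The \emph{straightened move} has the same $p$ and $q$, and the coefficients $|s|$ and $|t|$.

\begin{example}
Let $n=3$, and abbreviate $[i,j,k]$ to $ijk$. By \eqref{eq:plucker}, each entry below the top row of the array
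\[
\begin{array}{ccccc}
200&&101&&002\\
&110&&011&\\
&&020&&
\end{array}
\]
is a combination of the two entries just above it. So we can pass by moves from $E(a,c)$ to $E(a,b)$, and also to $E(b,c)$:
\begin{gather*}
(200,101,002)\to(200,101,011)\to(200,110,011)\to(200,110,020),\\
(200,101,002)\to(110,101,002)\to(110,011,002)\to(020,011,002).
\end{gather*}
\end{example}

\begin{lem}\label{lem:moves}
Let $a<b<c$ be a triangle of $\tilde\tau$. There is a sequence of moves taking $E(a,c)$ to $E(a,b)$ such that the straightened moves take $E(a',c')$ to $E(a',b')$. The same holds with $E(b,c)$ and $E(b',c')$ as the targets.
\end{lem}

\begin{proof}
Form the triangular array whose row $j$, for $0\le j<n$, is
\[
[n-1-j,j,0],\quad [n-2-j,j,1],\quad\dots,\quad[0,j,n-1-j].
\]
Its top row is $E(a,c)$, its left side read downwards is $E(a,b)$, and its right side read upwards is $E(b,c)$. Relation \eqref{eq:plucker} expresses each entry below the top row in terms of its two \emph{parents}, the entries just above it. The coefficients are ratios of determinants, so by \eqref{eq:straight} the coefficients for $(a',b',c')$ are the moduli of those for $(a,b,c)$.

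Start with the list $E(a,c)$. Compute the rows in turn, each from right to left, and write each new entry over its right parent. Each step is a move, since the left parent is still in the adjacent place. Only the first entry of each row survives, so the final list is $E(a,b)$. Working from left to right and writing over left parents gives $E(b,c)$.
\end{proof}

\subsection{Comparing eigenvalues}

\begin{prop}\label{prop:omega}
For all $\gamma\in\pi_1(S)$ and $1\le m<n$ we have
\[
\omega_m(\rho(\gamma))\le\omega_m(\rho_0(\gamma)).
\]
In particular, $\rho_0$ dominates $\rho$ in the Hilbert length spectrum.
\end{prop}

\begin{proof}
The Hilbert length equals $\omega_1+\omega_{n-1}$, so it suffices to prove the inequality. By Proposition \ref{prop:rho0} we may assume that $\gamma$ is hyperbolic. Cut the circle at its repelling fixed point, and let $g\in\slnc$ lift $\rho(\gamma)$. The group $\langle\gamma\rangle$ acts freely on $F_\infty$, so we can decorate one point of each orbit and extend by the rule $(\gamma x)_i=gx_i$. Then $\mu_i(x)=1$ in \eqref{eq:equiv}, and for every edge $a<c$,
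\begin{equation}\label{eq:period}
E(\gamma a,\gamma c)=g\,E(a,c),\qquad E\big((\gamma a)',(\gamma c)'\big)=g'E(a',c').
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-0.5,0)--(6.5,0);
\draw (0,0) arc (180:0:3);
\draw (0,0) arc (180:0:1.9);
\draw (3.8,0) arc (180:0:1.1);
\draw (1.4,0) arc (180:0:0.9);
\draw[thick,->] (2,3.5)--(2,0.05);
\node at (0,-0.35) {$a$};
\node at (1.4,-0.35) {$\gamma a$};
\node at (3.15,-0.35) {$\gamma c$};
\node at (3.85,-0.3) {$b$};
\node at (6,-0.35) {$c$};
\end{tikzpicture}
\caption{The axis of $\gamma$ in the upper half-plane, with the cut at $\infty$.}
\label{fig:axis}
\end{figure}

Let $a<c$ be an edge crossed by the axis of $\gamma$. The attracting fixed point lies between $a$ and $c$. So the axis next enters a triangle $a<b<c$, and leaves it through $ab$ or $bc$ (Figure \ref{fig:axis}). The same holds at each later edge, and after finitely many triangles the axis reaches the edge $\gamma a<\gamma c$. By Lemma \ref{lem:moves} and \eqref{eq:period}, a sequence of moves takes $E(a,c)$ to $gE(a,c)$, and the straightened moves take $E(a',c')$ to $g'E(a',c')$.

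At each stage, let $M$ be the matrix whose rows express the current list in the basis $E(a,c)$, and define $M'$ likewise using $E(a',c')$. We claim that the minors satisfy
\begin{equation}\label{eq:minors}
|M_{I,J}|\le M'_{I,J}
\end{equation}
for all sets $I$ of rows and $J$ of columns with $|I|=|J|$. This is true at the start, when both matrices are the identity. A move changes $M_{I,J}$ to
\[
\begin{cases}
M_{I,J}&\text{if }p\notin I,\\
sM_{I,J}&\text{if }p,q\in I,\\
sM_{I,J}+tM_{(I\setminus\{p\})\cup\{q\},J}&\text{if }p\in I,\ q\notin I.
\end{cases}
\]
No sign appears in the last case, because $p$ and $q$ are consecutive. The minors of $M'$ change in the same way with $|s|$ and $|t|$, so the triangle inequality preserves \eqref{eq:minors}.

At the end, $M$ is the transpose of the matrix of $g$ acting on $\Lambda^{n-1}\C^n$, so its eigenvalues are $\lambda_1^{-1},\dots,\lambda_n^{-1}$. Its minors of size $n-m$ are the entries of $W=\Lambda^{n-m}M$, which has spectral radius
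\[
r(W)=|\lambda_{m+1}\cdots\lambda_n|^{-1}=e^{\omega_m(\rho(\gamma))}.
\]
Likewise $W'=\Lambda^{n-m}M'$ has spectral radius $e^{\omega_m(\rho_0(\gamma))}$. By \eqref{eq:minors} we have $\|W^N\|\le\|(W')^N\|$ for all $N\ge1$, where $\|\cdot\|$ is the sum of the moduli of the entries. Gelfand's formula $r(W)=\lim_{N\to\infty}\|W^N\|^{1/N}$ \cite[Corollary 5.6.14]{HJ} now gives $r(W)\le r(W')$.
\end{proof}

\section{Domination in the translation length spectrum}

The remaining inequality follows by summation by parts.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:rho0}, the representation $\rho_0$ is positive, has the stated coordinates, and has the same peripheral lengths as $\rho$ in both senses. By Proposition \ref{prop:omega}, it dominates $\rho$ in the Hilbert length spectrum.

Let $\gamma\in\pi_1(S)$. Let $u_1\ge\dots\ge u_n$ and $v_1\ge\dots\ge v_n$ be the logarithms of the moduli of the eigenvalues of $\rho(\gamma)$ and $\rho_0(\gamma)$ respectively. Put
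\[
w_i=u_i+v_i,\qquad \delta_m=\sum_{i\le m}(v_i-u_i).
\]
The sequence $(w_i)$ is non-increasing. We have $\delta_m\ge0$ by Proposition \ref{prop:omega}, and $\delta_0=\delta_n=0$ since both lifts have determinant one. Therefore
\[
\ell^X_{\rho_0}(\gamma)^2-\ell^X_\rho(\gamma)^2
=\sum_{i=1}^n(\delta_i-\delta_{i-1})\,w_i
=\sum_{m=1}^{n-1}\delta_m\,(w_m-w_{m+1})\ge0.\qedhere
\]
\end{proof}

\end{document}
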